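\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\OD}{\mathrm{OD}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\power}{\mathcal{P}}
\newcommand{\cat}{{}^\smallfrown}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Boolean prime ideal theorem and measurable successor cardinals\footnote{2020 AMS subject classification 03E25, 03E35, 03E55. Keywords: Boolean Prime Ideal Theorem, measurable cardinal, idempotent ultrafilter}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The theory ZF+DC+BPI+``$\omega_1$ is measurable'' is equiconsistent with a measurable cardinal. From stronger hypotheses, BPI is also consistent with supercompactness of $\omega_1$, and with measurability of the successor of a singular cardinal below which choice holds. The proofs use Laver forcing with an ultrafilter on a semigroup of words.
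\end{abstract}

\section{Introduction}

Ulam's theorem \cite{ulam} says that no successor cardinal is measurable. It is one of the oldest applications of the Axiom of Choice (AC) in infinitary combinatorics, and the Axiom of Dependent Choices (DC) does not suffice to prove it. Jech \cite{jech:measurable} and Takeuti \cite{takeuti} showed that $\omega_1$ can be measurable in ZF+DC, and Takeuti showed that it can be supercompact; see \cite{ikegamitrang}. Apter \cite{apter} obtained a measurable successor of a singular cardinal. This leaves the question whether Ulam's theorem follows, with or without DC, from the other principal fragment of AC. That fragment is the Boolean Prime Ideal theorem (BPI), which provides an ultrafilter on each nontrivial Boolean algebra and is strictly weaker than AC \cite{halpernlevy}.

In Takeuti's model all sets of reals have the Baire property, so there is not even a nonprincipal ultrafilter on $\omega$. Some instances of BPI can be forced over such a model without adding sets of ordinals. Henle, Mathias and Woodin \cite{hmw} add one ultrafilter on $\omega$. Kowalczyk and Zapletal \cite{kz} add completions of consistent $K_\sigma$ theories on locally compact spaces, but they also show that the balance condition behind their method fails for simple Borel ideals. On the other hand, Pincus \cite{pincus} and Zapletal \cite{z:vitali} produced models of ZF+DC+BPI in which AC fails. The criterion for BPI in \cite{z:vitali} requires a nonprincipal ground model ultrafilter on $\omega$ to generate an ultrafilter in the generic extension, and this cannot happen once the ground model continuum is made countable. I know of no earlier model of BPI with a measurable successor cardinal. This paper shows that ZF+DC+BPI does not prove Ulam's theorem.

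\begin{theorem}
\label{maintheorem}
If ZFC is consistent with a measurable cardinal, then the theory ZF+DC+BPI+``$\omega_1$ is measurable'' is consistent. The same holds with ``supercompact'' in place of both occurrences of ``measurable''.
\end{theorem}

\begin{theorem}
\label{singulartheorem}
Suppose that ZFC is consistent with a measurable cardinal above a strongly compact one. Then ZF+BPI is consistent with the existence of an uncountable cardinal $\kappa$ of countable cofinality such that $|V_\kappa|=\kappa$, $\DC_\kappa$ holds, and $\kappa^+$ is measurable.
\end{theorem}

\noindent The first statement of Theorem~\ref{maintheorem} is an equiconsistency, since a measure $\mu$ on $\omega_1$ gives a measurable cardinal in $L[\mu]$. The amount of dependent choice is optimal in both theorems, since $\DC_{\kappa^+}$ yields an Ulam matrix on $\kappa^+$. By a theorem of Shelah \cite{shelah}, the cardinal $\kappa$ in Theorem~\ref{singulartheorem} could not be singular of uncountable cofinality.

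Both theorems come from one construction, which I now describe. In a model $V$ of ZFC, fix an infinite regular cardinal $\kappa$ and an inaccessible cardinal $\lambda>\kappa$.

\begin{definition}
A \emph{letter} is an element of $[\lambda]^{<\kappa}$, and a \emph{word} is a nonempty finite sequence of letters. $S$ is the semigroup of words under concatenation. For a finite or infinite sequence $t$ of words, $\bar t$ is their concatenation. An ultrafilter $p$ on $S$ is \emph{fine} if for each $\xi<\lambda$, $p$-almost every word has a letter containing $\xi$. It is \emph{idempotent} if for all $A\subseteq S$,
\[A\in p\iff\{u\colon\{v\colon uv\in A\}\in p\}\in p.\]
\end{definition}

\begin{definition}
Let $p$ be a nonprincipal ultrafilter on $S$. A condition in the poset $\mathbb{L}(p)$ is a tree $T\subseteq S^{<\omega}$ with a node $t$, its \emph{stem}, such that all nodes are comparable with $t$, and $\{u\colon s\cat\langle u\rangle\in T\}\in p$ for each node $s\supseteq t$. The ordering is inclusion. The generic object is identified with a sequence $g\in S^\omega$.
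\end{definition}

\begin{definition}
Two sequences in $S^\omega$ are \emph{equivalent} if they can be written as $t\cat h$ and $t'\cat h$, where $t,t'\in S^{<\omega}$ and $\bar t,\bar t'$ have the same number of letters. The \emph{tail} $E(g)$ is the equivalence class of $g$.
\end{definition}

\noindent Let $p$ be fine, let $g$ be $\mathbb{L}(p)$-generic over $V$, and put $c=\bar g$ and $E=E(g)$. For $\alpha\leq\lambda$, let $\pi_\alpha$ replace each letter $x$ with $x\cap\alpha$; it acts in the obvious way on words, sequences and trees. Put $c_\alpha=\pi_\alpha(c)$. The \emph{tail model} $W$ consists of the sets hereditarily definable in $V[g]$ from $E$, elements of $V$, and the sequences $c_\alpha$ for $\alpha<\lambda$. Theorem~\ref{maintheorem} uses $\kappa=\omega$ and an idempotent $p$. Theorem~\ref{singulartheorem} uses a $\kappa$-complete $p$. In that case $\mathbb{L}(p)$ is a strongly compact Prikry forcing, and keeping only bounded restrictions of the generic sequence is the device of \cite{apter, apterhenle}. The additional parameter $E$ is what yields BPI.

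Unexplained notation follows \cite{jech:set}. As in \cite{ikegamitrang}, $\omega_1$ is \emph{supercompact} if for every set $X$ there is a fine, countably complete, normal ultrafilter on the set of countable subsets of $X$. Normality means that if $\emptyset\neq H(a)\subseteq a$ for almost all $a$, then some $x$ belongs to $H(a)$ for almost all $a$.

\section{General theorems on tail models}

This section reduces the choice principles in $W$ to properties of the forcing, which are verified in Section~\ref{forcingsection}. The symbols of the introduction keep their meaning throughout, and $p$ is any fine ultrafilter. Write $[c]=\{\bar h\colon h\in E\}$; this is the set of sequences of letters which agree with $c$ from some point on. Write $[c_\alpha]=\{\pi_\alpha(d)\colon d\in[c]\}$. For a sequence $d$ of letters, $d^n$ is the result of changing its first $n$ letters to $\emptyset$.

\begin{definition}
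A \emph{code} is a triple $\tau=\langle\eta,\phi,v\rangle\in V$, where $\eta>\lambda+\omega$ is an ordinal, $\phi$ is a formula, and $v$ has rank less than $\eta$. Its value at $E,d$ is
\[\tau(E,d)=\{y\in V[g]_\eta\colon V[g]_\eta\models\phi(y,E,d,v)\}.\]
For $\alpha\leq\lambda$, $\OD_\alpha$ is the class of all values $\tau(E,c_\alpha)$.
\end{definition}

\noindent By reflection, $\OD_\alpha$ is the class of sets definable in $V[g]$ from $E$, $c_\alpha$, and elements of $V$. These classes increase with $\alpha$. Since words belong to $V$, the class $\OD_\alpha$ does not change if $c_\alpha$ is replaced by another element of $[c_\alpha]$. A set $x$ is in $W$ just in case the transitive closure of $\{x\}$ is contained in $\bigcup_{\alpha<\lambda}\OD_\alpha$.

\begin{proposition}
\label{zfproposition}
$W$ is a transitive model of ZF which includes $V$ and contains $\langle[c_\alpha]\colon\alpha<\lambda\rangle$. It contains every subset of $W$ which is definable in $V[g]$ from $E$ and elements of $W$.
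\end{proposition}

\begin{proof}
Only ZF needs an argument. The class $W$ is transitive and closed under the G\"odel operations, so by \cite[Theorem 13.9]{jech:set} it is enough to show that $W\cap V[g]_\eta\in W$ for each $\eta$. Take a set $K\in V$ of codes so large that each element of $\bigcup_{\alpha<\lambda}\OD_\alpha$ of rank below $\eta$ lies in
\[Z=\{\tau(E,d)\colon\tau\in K,\ \alpha<\lambda,\ d\in[c_\alpha]\}.\]
Then $W\cap V[g]_\eta$ consists of those $x$ of rank below $\eta$ for which the transitive closure of $\{x\}$ is contained in $Z$. This is a definition from $E$ and elements of $V$.
\end{proof}

\begin{proposition}
\label{layerproposition}
Let $X\in W$, and put $X_\alpha=X\cap\OD_\alpha$. There is a function, definable from $E$, $X$ and elements of $V$, which assigns to each $\alpha\leq\lambda$ and $d\in[c_\alpha]$ the set $X_\alpha$ together with a well-ordering $<_{\alpha,d}$ of it. Its restriction to $\alpha<\lambda$ belongs to $W$, and $X=X_\lambda=\bigcup_{\alpha<\lambda}X_\alpha$.
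\end{proposition}

\begin{proof}
Take a set $K\in V$ of codes such that $X_\alpha=X\cap\{\tau(E,d)\colon\tau\in K\}$ for all $\alpha\leq\lambda$ and $d\in[c_\alpha]$, and well-order $K$ in $V$. Let $<_{\alpha,d}$ compare two elements of $X_\alpha$ by the first codes which produce them from $E,d$. The last sentence of the proposition follows from Proposition~\ref{zfproposition} and the definition of $W$.
\end{proof}

\begin{proposition}
\label{dcproposition}
If $\lambda$ is regular in $W$, then $W$ satisfies DC.
\end{proposition}

\begin{proof}
Work in $W$, and call a set \emph{small} if it is an image of an ordinal below $\lambda$. Each set $[c_\alpha]$ with $\alpha<\lambda$ is small, since its elements arise by overwriting an initial segment of $c_\alpha$ with a word in the ground model alphabet $[\alpha]^{<\kappa}$.

Let $R$ be a relation on a nonempty set $X$ in which every element has a successor. For $x\in X$, let $\alpha(x)<\lambda$ be least such that $X_{\alpha(x)}$ contains a successor of $x$. For $d\in[c_{\alpha(x)}]$, let $f(x,d)$ be the $<_{\alpha(x),d}$-least such successor. Fix $x_0\in X$ and $\beta_0<\lambda$ with $x_0\in X_{\beta_0}$. Put $Y_0=\{x_0\}$ and
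\[Y_{n+1}=\{f(x,d)\colon x\in Y_n,\ d\in[c_{\alpha(x)}]\},\qquad\beta_{n+1}=\sup\{\alpha(x)\colon x\in Y_n\}.\]
If $Y_n$ is small, then $\beta_{n+1}<\lambda$, and $Y_{n+1}$ is an image of $Y_n\times[c_{\beta_{n+1}}]$, so it is small too. Hence all $\beta_n$ are below $\lambda$, and so is $\beta=\sup_n\beta_n$. The set $Y=\bigcup_nY_n$ is contained in the well-orderable set $X_\beta$, and each of its elements has a successor in $Y$. Taking least successors gives an infinite $R$-chain.
\end{proof}

\begin{proposition}
\label{longdcproposition}
Suppose that $\lambda$ is regular in $W$, $\kappa$ is inaccessible in $V$, and $V[g]_\kappa=V_\kappa$. Then $W$ satisfies $\DC_\rho$ for every infinite cardinal $\rho<\kappa$.
\end{proposition}

\begin{proof}
Work in $W$. Let $R$ be a relation such that for each $s\in X^{<\rho}$ there is $x\in X$ with $s\mathrel Rx$. I must find $s\in X^\rho$ with $(s\restriction i)\mathrel Rs(i)$ for all $i<\rho$. For $s\in X^{<\rho}$, let $\alpha(s)$ be least such that $s\mathrel Rx$ for some $x\in X_{\alpha(s)}$.

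For $\beta<\lambda$ and $d\in[c_\beta]$, build a sequence $r(\beta,d)$ by recursion, taking unions at limit stages. If the sequence $s$ built so far has length $\rho$, or if $\alpha(s)>\beta$, stop. Otherwise put $\alpha=\alpha(s)$ and append the $<_{\alpha,\pi_\alpha(d)}$-least $x\in X_\alpha$ with $s\mathrel Rx$.

Let $\ell_\beta$ be the class modulo finite of the function sending $n$ to the length of $r(\beta,d^n)$. This class does not depend on $d\in[c_\beta]$, so the function $\beta\mapsto\ell_\beta$ exists in $W$. Its values lie in a ground model set of size less than $\kappa$. Thus it is constant on an unbounded set $I\subseteq\lambda$.

Take $\beta\in I$ and write $s_n=r(\beta,c_\beta^n)$. Take $\gamma\in I$ above $\beta$ and above $\alpha(s_n)$ for each $s_n$ of length less than $\rho$. Every such $s_n$ is a proper initial segment of $r(\gamma,c_\gamma^n)$. Since $\ell_\beta=\ell_\gamma$, all but finitely many $s_n$ must have length $\rho$.
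\end{proof}

\noindent The next proof takes a limit of canonically chosen ultrafilters, as in \cite[Proposition 2.7]{z:vitali}. Here, the ultrafilter along which the limit is taken only has to be definable from the tail.

\begin{proposition}
\label{bpiproposition}
Suppose that the algebra $\power(\omega)\cap\OD_\lambda$ has a nonprincipal ultrafilter $U$ which is definable in $V[g]$ from $E$ and elements of $V$. Then $W$ satisfies BPI.
\end{proposition}

\begin{proof}
Let $B\in W$ be a nontrivial Boolean algebra. For $d\in[c]$, Proposition~\ref{layerproposition} gives a well-ordering $<_{\lambda,d}$ of all of $B$. Build an ultrafilter $F_d$ on $B$ by recursion along it, accepting each element which generates a proper filter together with those accepted earlier. The map
\[b\mapsto\{n\in\omega\colon b\in F_{d^n}\}\]
is a Boolean homomorphism from $B$ to $\power(\omega)$. Its values are in $\OD_\lambda$, because $b$, $B$ and $d$ are. So the preimage $F$ of $U$ is an ultrafilter on $B$.

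If $d,e\in[c]$, then $d^n=e^n$ for all large $n$. As $U$ is nonprincipal, $F$ does not depend on $d$. Thus $F$ is definable from $E$, $B$ and elements of $V$, and it belongs to $W$.
\end{proof}

\section{General theorems on the forcing $\mathbb{L}(p)$}
\label{forcingsection}

I begin with standard properties of tree forcings with an ultrafilter; see \cite{gitik} for the $\kappa$-complete case. The two propositions after them contain the main work. The set of branches of a tree $T$ is denoted by $[T]$.

\begin{fact}
\label{prikryfact}
Let $t\in S^{<\omega}$.
\begin{enumerate}
\item The generic filter is $\{T\colon g\in[T]\}$. A sequence $h$ is generic over $V$ if and only if $t\cat h$ is, and the two give the same extension.
\item Finitely many conditions with stem $t$ intersect in a condition with stem $t$. Every statement of the forcing language is decided by a condition with stem $t$.
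\item If $p$ is $\kappa$-complete, then $\mathbb{L}(p)$ adds no bounded subsets of $\kappa$.
\end{enumerate}
\end{fact}

\begin{proof}
For (1), conditions with a common branch are compatible, and prefixing $t$ is an isomorphism of $\mathbb{L}(p)$ with the part of $\mathbb{L}(p)$ below a condition.

The first part of (2) is clear. For the second, call $s$ good if some condition with stem $s$ decides the given statement. If $p$-almost all immediate successors of $s$ are good, then almost all of them decide it in the same way, and the union of the witnesses shows that $s$ is good. So if $t$ were not good, there would be a condition with stem $t$ and no good node extending $t$. No strengthening of it could decide the statement.

For (3), fewer than $\kappa$ conditions with the same stem intersect in a condition, so (2) applies to fewer than $\kappa$ statements at once.
\end{proof}

\begin{proposition}
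\label{smallproposition}
Every set $A\in W$ with $A\subseteq V$ belongs to an intermediate extension of $V$ by a poset of cardinality less than $\lambda$.
\end{proposition}

\begin{proof}
Write $A=\tau(E,c_\alpha)$ with $\kappa\leq\alpha<\lambda$, and take $Z\in V$ with $A\subseteq Z$. The image $p_\alpha$ of $p$ under $\pi_\alpha$ is an ultrafilter on the words in the alphabet $[\alpha]^{<\kappa}$. It is nonprincipal since $p$ is fine. The poset $\mathbb{L}(p_\alpha)$, formed with this smaller set of words, has cardinality less than $\lambda$. If $T\in\mathbb{L}(p)$, then $\pi_\alpha(T)\in\mathbb{L}(p_\alpha)$.

First, $g_\alpha=\pi_\alpha(g)$ is $\mathbb{L}(p_\alpha)$-generic. Given $T$ and a dense subset of $\mathbb{L}(p_\alpha)$, take $T'\subseteq\pi_\alpha(T)$ in the dense set, and a node $t\in T$ which projects to the stem of $T'$. The nodes of $T$ which are comparable with $t$ and project into $T'$ form a condition, and it forces $\dot g_\alpha\in[T']$.

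It now suffices to show that
\[A=\{v\in Z\colon\exists T\in\mathbb{L}(p)\ (g_\alpha\in[\pi_\alpha(T)]\text{ and }T\Vdash\check v\in\tau(\dot E,\dot c_\alpha))\},\]
since the right hand side is in $V[g_\alpha]$. The inclusion from left to right is the forcing theorem. Suppose that $T_0$ puts $v$ in the right hand side, while a condition $T_1$ in the generic filter forces $\check v\notin\tau(\dot E,\dot c_\alpha)$. Take $n$ larger than the lengths of both stems, and nodes $t_i\in T_i$ with $\pi_\alpha(t_i)=g_\alpha\restriction n$ for $i=0,1$. In particular, $\bar t_0$ and $\bar t_1$ have the same number of letters. The tree
\[\{s\colon t_0\cat s\in T_0\text{ and }t_1\cat s\in T_1\}\]
is a condition. Let $h$ be a generic branch through it. Then $t_0\cat h\in[T_0]$ and $t_1\cat h\in[T_1]$ are generic sequences with the same extension, the same tail, and the same image under $\pi_\alpha$. They therefore give the same value to $\tau(\dot E,\dot c_\alpha)$, which contradicts the choice of $T_0$ and $T_1$.
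\end{proof}

\noindent The following proposition replaces preservation of ultrafilters. The sets $A^*_\tau$ in its proof are familiar from the Galvin--Glazer proof of Hindman's theorem \cite{hindmanstrauss}.

\begin{proposition}
\label{ultraproposition}
If $p$ is idempotent, then $\power(\omega)\cap\OD_\lambda$ has a nonprincipal ultrafilter which is definable in $V[g]$ from $E$ and elements of $V$.
\end{proposition}

\begin{proof}
Work first in $V$. For a code $\tau$ and a word $w$, let $\tau[w]$ be the set of $m\in\omega$ such that some condition with stem $\langle w\rangle$ forces $\check m\in\tau(\dot E,\dot c)$. If $t\in S^{<\omega}$ is nonempty and $h$ is generic, then $t\cat h$ and $\langle\bar t\rangle\cat h$ have the same extension, the same tail, and the same concatenation. Therefore
\begin{equation}
\label{stemequation}
m\in\tau[\bar t]\iff\text{some condition with stem $t$ forces }\check m\in\tau(\dot E,\dot c).
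\end{equation}
Fix a nonprincipal ultrafilter $D$ on $\omega$, and put
\[A_\tau=\{w\in S\colon\tau[w]\in D\},\qquad A^*_\tau=\{w\in S\colon\{u\colon wu\in A_\tau\}\in p\}.\]
Since $p$ is idempotent, $w\in A^*_\tau$ holds if and only if $wu\in A^*_\tau$ for $p$-almost all $u$. So any condition with a nonempty stem can be thinned out to one in which the truth value of $\bar s\in A^*_\tau$ is the same for all nodes $s$ extending the stem. By genericity, the truth value of $\overline{g\restriction n}\in A^*_\tau$ is eventually constant in $n$. Say that $g$ \emph{accepts} $\tau$ if this statement is eventually true, and let
\[U(g)=\{\omega\cap\tau(E,c)\colon g\text{ accepts }\tau\}.\]

I first show that $U(g)$ is a nonprincipal ultrafilter on $\power(\omega)\cap\OD_\lambda$. It is enough to check that it contains each set in this algebra or its complement, and that any three of its elements have infinite intersection.

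Given $\tau$, let $\tau'$ be the natural code for the complement of its value in $\omega$. Fact~\ref{prikryfact}(2) gives $\tau'[w]=\omega\setminus\tau[w]$ for all $w$. Hence $A^*_{\tau'}=S\setminus A^*_\tau$, and $g$ accepts one of $\tau,\tau'$.

Next, suppose that $g$ accepts $\tau_0,\tau_1,\tau_2$, while a condition $T$ in the generic filter forces $\omega\cap\bigcap_{i<3}\tau_i(\dot E,\dot c)\subseteq\check k$ for some $k\in\omega$. Take a nonempty initial segment $t$ of $g$ which extends the stem of $T$ and satisfies $\bar t\in\bigcap_{i<3}A^*_{\tau_i}$. For $p$-almost all $u$, the node $s=t\cat\langle u\rangle$ is in $T$ and $\bar s\in\bigcap_{i<3}A_{\tau_i}$. Fix such a node $s$. The set $\bigcap_{i<3}\tau_i[\bar s]$ is in $D$, so it has an element $m>k$. By (\ref{stemequation}), for each $i<3$ some condition with stem $s$ forces $\check m\in\tau_i(\dot E,\dot c)$. These three conditions and $T$ have a common strengthening, a contradiction.

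I now show that $U(g')=U(g)$ for every $g'\in E$. Write $g=t\cat h$ and $g'=t'\cat h$, where $\bar t$ and $\bar t'$ both have $\ell>0$ letters. The sequence $g'$ is generic, and $U(g')$ is an ultrafilter on the same algebra, so it suffices to prove $U(g)\subseteq U(g')$. Given a code $\tau$, let $\sigma$ be the code which first overwrites the initial $\ell$ letters of its second argument with $\bar t$ and then applies $\tau$. For any word $w$ and any generic sequence $e$, the sequences $\langle\bar t'w\rangle\cat e$ and $\langle\bar tw\rangle\cat e$ have the same extension and the same tail. The value of $\sigma(\dot E,\dot c)$ for the first equals the value of $\tau(\dot E,\dot c)$ for the second. Thus for all words $w$,
\[\sigma[\bar t'w]=\tau[\bar tw],\qquad\text{and so}\qquad\bar t'w\in A^*_\sigma\iff\bar tw\in A^*_\tau.\]
Apply this to the words $w=\overline{h\restriction n}$. If $g$ accepts $\tau$, then $g'$ accepts $\sigma$. Since $\sigma(E,\bar g')=\tau(E,c)$, the inclusion follows.

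Finally, take a set $K\in V$ of codes which contains, for each element of $U(g)$, a code for it accepted by $g$. Then
\[U(g)=\{\omega\cap\tau(E,\bar g')\colon g'\in E,\ \tau\in K,\ g'\text{ accepts }\tau\}.\]
This defines $U(g)$ from $E$ and the ground model function $\langle A^*_\tau\colon\tau\in K\rangle$.
\end{proof}

\section{Conclusion of the argument}

It remains to compute the cardinal $\lambda$ in the tail model and to choose the ultrafilter $p$. The second and third items below are the usual L\'evy--Solovay argument \cite{levysolovay}.

\begin{proposition}
\label{measureproposition}
Let $p$ be any fine ultrafilter.
\begin{enumerate}
\item In $W$, $\lambda$ is regular and every smaller ordinal injects into $\kappa$.
\item If $\mu\in V$ is a $\lambda$-complete ultrafilter on a set $I$, then $\mu$ generates a $\lambda$-complete ultrafilter in $W$.
\item If in addition $I=([\theta]^{<\lambda})^V$ and $\mu$ is normal and fine in $V$, then every function $f\in W$ with $f(a)\in a$ for almost all $a\in I$ is constant on a set in $\mu$.
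\end{enumerate}
\end{proposition}

\begin{proof}
Regularity of $\lambda$ follows from Proposition~\ref{smallproposition}. Fineness and genericity give $\alpha=\bigcup_nc_\alpha(n)$ for each $\alpha<\lambda$. Each letter has order type less than $\kappa$, so $c_\alpha$ yields an injection of $\alpha$ into $\omega\times\kappa$. This proves (1).

For (2), it suffices to show that every function $f\in W$ from $I$ to an ordinal below $\lambda$ is constant on a set in $\mu$. For (3), modify $f$ on a null set so that $f(a)\in a$ for all nonempty $a\in I$. In either case, Proposition~\ref{smallproposition} gives a name $\dot f$ for $f$ in a poset $Q$ of size less than $\lambda$. Work in $V$, below any condition forcing $\dot f$ to be a function of the given kind. For each $a\in I$, choose a stronger condition $q_a$ deciding $\dot f(\check a)$ to be some value $\xi_a$. The map $a\mapsto q_a$ is constant on a set in $\mu$ by completeness. So is the map $a\mapsto\xi_a$, by completeness in (2) and by normality in (3). Thus densely many conditions force $\dot f$ to be constant on a set in $\mu$.
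\end{proof}

\begin{proof}[Proof of Theorem~\ref{maintheorem}]
Let $\kappa=\omega$ and let $\lambda$ be measurable. For each $\xi<\lambda$, the words with a letter containing $\xi$ form a subsemigroup of $S$, and finitely many of these subsemigroups always have a common element. So the fine ultrafilters form a nonempty closed subsemigroup of $\beta S$. By the Ellis--Numakura lemma, every compact Hausdorff right topological semigroup has an idempotent \cite[Theorem 2.5]{hindmanstrauss}. Let $p$ be a fine idempotent ultrafilter, and form the tail model $W$.

By Proposition~\ref{measureproposition}, $\lambda=\omega_1^W$ and $\lambda$ is measurable in $W$. Propositions~\ref{zfproposition} and~\ref{dcproposition} give ZF+DC, and Propositions~\ref{ultraproposition} and~\ref{bpiproposition} give BPI. This proves the first statement.

Now suppose that $\lambda$ is supercompact in $V$, and let $X\in W$. In the notation of Proposition~\ref{layerproposition}, for $\alpha<\lambda$ and $d\in[c_\alpha]$ let $e(\xi,\alpha,d)$ be the $\xi$-th element of $X_\alpha$ in the ordering $<_{\alpha,d}$, if there is one. Take a cardinal $\theta\geq\lambda$ above all the order types involved, and a normal fine measure $\mu\in V$ on $I=([\theta]^{<\lambda})^V$. Working in $W$, for $a\in I$ put
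\[X(a)=\{e(\xi,\alpha,d)\colon\xi\in a,\ \alpha\in a\cap\lambda,\ d\in[c_\alpha]\}.\]
This set is countable: it is the image of a subset of $a\times a\times[c_\beta]$, where $\beta=\sup(a\cap\lambda)<\lambda$. Let $\nu$ be the image of the ultrafilter generated by $\mu$ under the map $a\mapsto X(a)$. Then $\nu$ is a countably complete ultrafilter, and it is fine because $\mu$ is fine and $e$ is onto $X$.

To check normality, suppose that $\emptyset\neq H(X(a))\subseteq X(a)$ for almost all $a$. For such $a$, let $\langle\xi_a,\alpha_a\rangle\in a\times(a\cap\lambda)$ be lexicographically least such that $e(\xi_a,\alpha_a,d)\in H(X(a))$ for some $d\in[c_{\alpha_a}]$. By Proposition~\ref{measureproposition}(3), this pair has a fixed value $\langle\xi,\alpha\rangle$ for almost all $a$. Since $[c_\alpha]$ is countable, a single $d$ works for almost all $a$. Then $e(\xi,\alpha,d)\in H(X(a))$ for almost all $a$, as required.
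\end{proof}

\begin{proof}[Proof of Theorem~\ref{singulartheorem}]
Let $\kappa$ be strongly compact and let $\lambda>\kappa$ be measurable. Let $p$ be a $\kappa$-complete fine ultrafilter concentrating on the words with one letter, and form the tail model $W$. By Fact~\ref{prikryfact}(3), $V[g]_\kappa=V_\kappa$. So in $W$, $\kappa$ is an uncountable cardinal and $|V_\kappa|=\kappa$. The ordinals $\sup c_\kappa(n)$ for $n\in\omega$ show that its cofinality is countable. By Proposition~\ref{measureproposition}, $\lambda=(\kappa^+)^W$ and $\lambda$ is measurable in $W$.

No reals were added, so any nonprincipal ultrafilter on $\omega$ from $V$ satisfies the assumption of Proposition~\ref{bpiproposition}. Thus $W$ satisfies BPI. Proposition~\ref{longdcproposition} gives $\DC_\rho$ for all infinite cardinals $\rho<\kappa$. Given an instance of $\DC_\kappa$, every partial solution of length less than $\kappa$ therefore extends to partial solutions of all larger lengths below $\kappa$. An application of DC along a cofinal $\omega$-sequence in $\kappa$ produces a solution of length $\kappa$. So $\DC_\kappa$ holds in $W$.
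\end{proof}

\end{document}
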